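\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}

\title{Energy-Gain Control of Time-Varying Systems:\\ The Sharp Cost of Finite Model Preview}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Controllers that bound the worst-case energy gain of a linear time-varying system are usually built from the entire future of the model. This article determines how much is lost when only $N$ steps of that future are available. Under uniform detectability, and for every baseline gain $\gamma$ above the optimum, receding-horizon state and output feedback controllers are constructed with an explicit loss of order $N^{-2}$. This removes the controllability, observability, invertibility, and large-gain hypotheses from a theorem of Sun and Cantoni. The order is optimal. For state weights bounded below by $qI$, the least relative loss that any scheme, linear or not, can guarantee in all state dimensions is $(\pi^2/8+o(1))(\gamma^2/q-1)N^{-2}$, and the proposed controller attains it.
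\end{abstract}

\begin{IEEEkeywords}
Finite preview, fundamental limits, output feedback, Riccati inequalities, time-varying systems
\end{IEEEkeywords}

\section{Introduction}

The energy-gain control problem for linear time-varying systems has a classical solution~\cite{BB,GL,DL}. That solution runs a Riccati recursion backward from the infinite future, so each control input depends on all later model data. When the model is produced online, for instance by a planner, only a finite stretch of its future is known.

Sun and Cantoni~\cite{SC} showed that finite preview brings a state feedback controller within any tolerance of a baseline gain bound. They assume uniform controllability and observability, uniformly invertible state matrices, and a sufficiently large baseline. They leave open the relaxation to stabilizability and detectability, and the extension to output feedback. This article settles both questions and determines how much preview is needed in the worst case.

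\subsection{Notation and problem formulation}

Write $\mathbb N=\{1,2,\ldots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. The Euclidean and $\ell_2$ norms are $|\cdot|$ and $\|\cdot\|$. The transpose and Moore--Penrose inverse of $M$ are $M'$ and $M^\dagger$, and $\preceq$ is the semidefinite order. For symmetric matrices, let
\[
M[x]:=x'Mx,\qquad P\star M:=P(I+MP)^{-1}.
\]
Then $P\star M=(P^{-1}+M)^{-1}$ for non-singular $P$, and $(P\star M_1)\star M_2=P\star(M_1+M_2)$ whenever both sides are defined. For $P\succeq0$ and $\varGamma\succ0$, completion of squares gives
\begin{align}
\min_e\big(P[\xi+Le]+\varGamma^{-1}[e]\big)&=(P\star L\varGamma L')[\xi],\label{eq:min}\\
\max_e\big(P[\xi+e]-\lambda|e|^2\big)&=\big(P\star(-\lambda^{-1}I)\big)[\xi]\quad\text{if }P\prec\lambda I,\label{eq:max}\\
\min\{\varGamma^{-1}[e]:Le=\xi\}&=(L\varGamma L')^{-1}[\xi]\quad\text{if $L$ has full row rank}.\label{eq:ls}
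\end{align}

Consider the system
\begin{equation}\label{eq:sys}
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad z_t=(Q_t^{1/2}x_t,\ R_t^{1/2}u_t),\qquad t\in\mathbb N_0,
\end{equation}
with $x_0=0\in\mathbb R^n$, $Q_t\succeq0$, and $R_t\succ0$. Put $G_t:=B_tR_t^{-1}B_t'$. A \emph{state feedback} policy makes $u_t$ an arbitrary function of $x_0,\ldots,x_t$. An \emph{output feedback} policy makes it an arbitrary function of $y_0,\ldots,y_t$, where $y_t=C_tx_t+\nu_t$. The \emph{gain} of a policy is the least $\gamma\geq0$ such that
\[
\|z\|^2\le\gamma^2(\|w\|^2+\|\nu\|^2)\quad\text{for all }w,\nu\in\ell_2,
\]
with $\nu=0$ for state feedback. For a given model and type of feedback, $\gamma_\star$ is the infimum of the gains of all policies. A \emph{scheme with preview $N$} assigns policies to models in such a way that $u_t$ depends only on the measurements up to time $t$ and the model data up to time $t+N$.

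For $0\preceq P\prec\gamma^2I$, define
\[
\Ric_{\gamma,t}(P):=Q_t+A_t'\big(P\star(G_t-\gamma^{-2}I)\big)A_t,\qquad
K_{\gamma,t}(P):=R_t^{-1}B_t'\big(P\star(G_t-\gamma^{-2}I)\big)A_t.
\]
These are the Riccati operator and feedback gain of~\cite{SC}. By \eqref{eq:min} and \eqref{eq:max},
\begin{equation}\label{eq:game}
\Ric_{\gamma,t}(P)[x_t]=\min_{u_t}\max_{w_t}\big(|z_t|^2-\gamma^2|w_t|^2+P[x_{t+1}]\big),
\end{equation}
and the minimizer is $u_t=-K_{\gamma,t}(P)x_t$. The next result is standard~\cite{BB,GL}. The Appendix proves it in the form used here.

\begin{theorem}\label{thm:std}
1) If $\gamma>\gamma_\star$, then there is a sequence with
\begin{equation}\label{eq:P}
0\preceq P_t\prec\gamma^2I,\qquad P_t=\Ric_{\gamma,t}(P_{t+1}),\qquad t\in\mathbb N.
\end{equation}
For output feedback it can be chosen so that, in addition,
\begin{equation}\label{eq:couple}
P_t[x_t]+\sum_{s<t}|z_s|^2<\gamma^2\sum_{s<t}\big(|w_s|^2+|C_sx_s|^2\big)
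\end{equation}
whenever $u=0$ and $(w_0,\ldots,w_{t-1})\ne0$.

2) If $0\preceq X_t\prec\alpha^2I$ and $\Ric_{\alpha,t}(X_{t+1})\preceq X_t$ for all $t\in\mathbb N$, then the state feedback policy
\begin{equation}\label{eq:sf}
u_t=-K_{\alpha,t}(X_{t+1})x_t
\end{equation}
has gain at most $\alpha$.
\end{theorem}

\subsection{Main contributions}

The main result, Theorem~\ref{thm:main}, gives a scheme with preview $N$ whose gain exceeds any baseline $\gamma>\gamma_\star$ by $O(N^{-2})$. For both state and output feedback, the loss is at most $\beta$ once
\begin{equation}\label{eq:N}
N\ge\pi\kappa\sqrt{1+\gamma/\beta},
\end{equation}
where $\kappa$ is a detectability constant. Neither the state dimension nor any other feature of the model enters. Under the stronger hypotheses of~\cite{SC}, a finite preview gives \emph{zero} loss (Remark~\ref{rem:SC}), whereas the preview required there grows like $\log(1/\beta)$.

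Theorem~\ref{thm:sharp} is a converse that applies to all schemes. It shows that the order $N^{-2}$ is optimal in every dimension $n\ge2$. For uniformly positive definite $Q_t$, it also shows that the dimension-free constant in Theorem~\ref{thm:main} is asymptotically exact. Detectability cannot simply be dropped (Section~\ref{sec:undet}).

\subsection{Related work}

The closest work is~\cite{SC}, together with its linear quadratic counterpart~\cite{SC2}. There, $P_t$ is approximated from above by composing strictly contractive lifted Riccati operators. The argument below uses no contraction and does not require the computed matrices to be close to $P_t$. Earlier receding-horizon controllers with energy-gain bounds appear in~\cite{Tad,LG}. Finite preview for systems with finitely many modes is treated by matrix inequalities in~\cite{ELD}. Preview of the disturbance, studied for example in~\cite{Lin,LS}, is a different problem.

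Several ingredients have precedents. Forward Riccati equations are used for stabilization without preview in~\cite{CK,WKB}. Here a forward recursion supplies the terminal condition of a backward one. The monotonicity argument that follows is familiar from receding-horizon control~\cite{BG}. The sine and cosine weights in Section~\ref{sec:loc} adapt the IMS localization formula for Schr\"odinger operators~\cite[Ch.~3]{CFKS}. The change of variables in Section~\ref{sec:coord} is the one behind normalized coprime factorization~\cite{RPK}, and the output feedback policy is of the certainty equivalence type in~\cite{BB}.

\subsection{Organization}

Section~\ref{sec:main} presents the controller, the main result, and its converse. Section~\ref{sec:proof} proves the main result. Section~\ref{sec:ex} contains the examples that prove the converse, and Section~\ref{sec:conc} concludes.

\section{Main result}\label{sec:main}

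Fix $\gamma>\gamma_\star$. Either one of the following assumptions is enough.

\begin{assumption}\label{as:det}
There is $\kappa<\infty$ such that, for all inputs $u,w$ in \eqref{eq:sys} and all $t\in\mathbb N$,
\[
|x_t|^2\le\kappa\sum_{s<t}\big(\gamma^{-2}|z_s|^2+|w_s|^2\big).
\]
\end{assumption}

\begin{assumption}\label{as:q}
There is $q>0$ such that $Q_t\succeq qI$ for all $t$.
\end{assumption}

Assumption~\ref{as:det} holds if $A_t,B_t,Q_t,R_t^{-1}$ are bounded and $(Q_t^{1/2},A_t)$ is uniformly detectable. Indeed, there is then a bounded $L_t$ that makes $A_t-L_tQ_t^{1/2}$ uniformly exponentially stable~\cite{AM}. The state $x$ is the response of this stable system to $L_tQ_t^{1/2}x_t+B_tu_t+w_t$, which is a bounded linear function of $(z_t,w_t)$. In particular, the standing assumptions of~\cite{SC} imply Assumption~\ref{as:det}. Assumption~\ref{as:q} needs no upper bounds on the data. Stabilizability is not assumed separately.

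Dividing $Q_t$ and $R_t$ by $\gamma^2$ divides every gain by $\gamma$, replaces $q$ by $q/\gamma^2$, and leaves $\kappa$ unchanged. \emph{The construction and its analysis are therefore given for $\gamma=1$.}

Let $\varSigma_1:=G_0+I$, and for $t\in\mathbb N$ define
\begin{equation}\label{eq:Sigma}
\begin{aligned}
\varGamma_t&:=(\varSigma_t^{-1}+Q_t)^{-1},&\varSigma_{t+1}&:=A_t\varGamma_tA_t'+G_t+I,\\
\varPsi_t&:=A_t\varGamma_t\varSigma_t^{-1},&\varOmega_t&:=Q_t\star\varSigma_t,\qquad Z_t:=(\varSigma_t-\tfrac12I)^{-1}.
\end{aligned}
\end{equation}
Throughout, case a) refers to Assumption~\ref{as:det} and case b) to Assumption~\ref{as:q}. Set
\begin{equation}\label{eq:HED}
(H_t,E_t,D_t):=\begin{cases}
\big(\tfrac12(I+\varPsi_t'\varPsi_t)-\varOmega_t,\ \ \tfrac12\varPsi_t,\ \ 0\big)&\text{in case a)},\\[2pt]
\big(Q_t^{-1},\ \ A_tQ_t^{-1},\ \ A_tQ_t^{-1}A_t'+G_t-I\big)&\text{in case b)}.
\end{cases}
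\end{equation}
Given $N\in\mathbb N$, let $\phi:=\pi/(2N)$ and $c:=\cos\phi$. The controller runs the forward recursion
\begin{equation}\label{eq:W}
W_1:=0,\qquad W_{t+1}:=E_t(H_t-W_t)^\dagger E_t'-D_t
\end{equation}
to the end of the preview window. It then returns along a backward recursion in which $E_t$ is scaled by $c$:
\begin{equation}\label{eq:U}
U_t:=\F^c_t\circ\cdots\circ\F^c_{t+N-1}(W_{t+N}),\qquad \F^a_t(Y):=H_t-a^2E_t'(D_t+Y)^\dagger E_t.
\end{equation}
With $\theta:=\pi^2\kappa^2/(3N^2)$ and $\eta:=(q^{-1}-1)\sin^2\phi$, let
\begin{equation}\label{eq:X}
X_t:=\begin{cases}
S_t\star(-\varSigma_t),\quad\text{where } S_t:=(1-\theta)(\tfrac12I-U_t)+\theta Z_t,&\text{in case a)},\\
(U_t-\eta I)^{-1}&\text{in case b)}.
\end{cases}
\end{equation}
The matrix $X_{t+1}$ involves the model data only up to time $t+N$. Computing it takes $O(N)$ matrix operations per time step.

The state feedback policy is \eqref{eq:sf}, with $\alpha$ as in Theorem~\ref{thm:main} below. For output feedback, let $\omega=(\omega_0,\ldots,\omega_{t-1})$ be a hypothetical disturbance, and let $x^\omega,z^\omega$ be the response of \eqref{eq:sys} to $\omega$ and the controls actually applied. Define
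\[
\varTheta_t(\omega):=X_t[x_t^\omega]+\sum_{s<t}\big(|z^\omega_s|^2-\alpha^2|\omega_s|^2-\alpha^2|y_s-C_sx^\omega_s|^2\big).
\]
The output feedback policy is
\begin{equation}\label{eq:of}
u_t=\arg\min_{u_t}\ \max_{\omega_0,\ldots,\omega_t}\varTheta_{t+1}.
\end{equation}

\begin{theorem}\label{thm:main}
Consider state or output feedback, and let $\gamma>\gamma_\star$ and $N\in\mathbb N$. Suppose that either
\begin{enumerate}
\item[a)] Assumption~\ref{as:det} holds, $N>\pi\kappa$, and
\[
\alpha^2=\gamma^2\,\frac{N^2+\pi^2\kappa^2}{N^2-\pi^2\kappa^2};\quad\text{or}
\]
\item[b)] Assumption~\ref{as:q} holds, and
\[
\alpha^{-2}=\gamma^{-2}-(q^{-1}-\gamma^{-2})\sin^2\frac{\pi}{2N}>0.
\]
\end{enumerate}
Then the corresponding policy, \eqref{eq:sf} or \eqref{eq:of}, is well defined and linear, uses preview $N$, and has gain at most $\alpha$. The state feedback loop is uniformly exponentially stable.
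\end{theorem}

In case a), \eqref{eq:N} gives $\alpha^2\le\gamma^2+2\beta\gamma$, so the loss is at most $\beta$.

To state the converse, fix $0<q<\gamma^2$. Consider state feedback for all models of state dimension $n$ with $Q_t\succeq qI$ and $\gamma_\star\le\gamma$. Let $\gamma_{N,n}$ be the infimum, over all schemes with preview $N$, of the supremum of the gain over these models. Put $\gamma_N:=\sup_n\gamma_{N,n}$.

\begin{theorem}\label{thm:sharp}
For every $n\ge2$,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}N^2\Big(\frac{\gamma_{N,n}}{\gamma}-1\Big)\ge\frac12\Big(\frac{\gamma^2}{q}-1\Big)\arcsin^2\frac{n-1}{n+1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
\lim_{N\to\infty}N^2\Big(\frac{\gamma_N}{\gamma}-1\Big)=\frac{\pi^2}{8}\Big(\frac{\gamma^2}{q}-1\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:SC}
The hypotheses of~\cite[Thm.~2]{SC} force $\gamma>\gamma_\star$. To see this, recall two facts from~\cite[Sec.~III]{SC}. The sequence $P_t$ used there stays in a compact subset of $\{P:0\prec P\prec\gamma^2I\}$. For a fixed $d$, the map $\Ric_{\gamma,t}\circ\cdots\circ\Ric_{\gamma,t+d-1}$ contracts the Riemannian distance near $P_{t+d}$ by a uniform factor less than one. Since the data are bounded, this map and its partial compositions are Lipschitz in $(\gamma,P)$ near $(\gamma,P_{t+d})$, uniformly in $t$.

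Take a small $r>0$, and then $\gamma'<\gamma$ close enough to $\gamma$. The map at level $\gamma'$ sends the closed $r$-ball about $P_{t+d}$ into that about $P_t$, with all iterates uniformly below $\gamma'^2I$. Starting it at later and later times and passing to a subsequence gives a solution of \eqref{eq:P} at level $\gamma'$. Hence $\gamma_\star\le\gamma'$.

Theorem~\ref{thm:main}, applied at any level in $(\gamma_\star,\gamma)$, therefore achieves the baseline $\gamma$ itself with finite preview. For a particular model and a particular $\beta>0$, the number of steps given in~\cite{SC} may still be the smaller one.
\end{remark}

\begin{remark}
The models that prove \eqref{eq:lower} satisfy Assumptions~1 and~2 of~\cite{SC}, with constants independent of $N$. Uniform controllability, observability, and invertibility therefore do not by themselves make a preview of order $\log(1/\beta)$ sufficient. Order $\beta^{-1/2}$ is necessary.
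\end{remark}

\section{Proof of the main result}\label{sec:proof}

Theorem~\ref{thm:main} rests on two results. The first concerns an arbitrary sequence $(H_t,E_t,D_t)$ with $H_t$ and $D_t$ symmetric. Write
\[
\M_t^a(Y,Y^+):=\begin{bmatrix}H_t-Y&-aE_t'\\-aE_t&D_t+Y^+\end{bmatrix}.
\]

\begin{theorem}\label{thm:loc}
Suppose that symmetric matrices $(Y_t)_{t\in\mathbb N}$ satisfy $Y_1\succeq0$ and $\M_t^1(Y_t,Y_{t+1})\succeq0$ for all $t$. Then the matrices in \eqref{eq:W}--\eqref{eq:U} satisfy $Y_t\preceq U_t\preceq H_t$ and
\begin{equation}\label{eq:loc}
\M_t^1\big(U_t-\sin^2\!\phi\,(H_t-Y_t),\ U_{t+1}\big)\succeq0.
\end{equation}
\end{theorem}

Thus a feasible chain of such inequalities can be solved with preview $N$ up to an error of order $N^{-2}$. The second result absorbs this error by raising the gain level.

\begin{theorem}\label{thm:cert}
Let $(P_t)$ satisfy \eqref{eq:P} with $\gamma=1$. In either case of Theorem~\ref{thm:main}, the matrices \eqref{eq:X} are well defined, $0\preceq X_t\prec\alpha^2I$, and
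\begin{equation}\label{eq:cert}
\Ric_{\alpha,t}(X_{t+1})\preceq X_t\preceq(\alpha^2-\epsilon)P_t+\epsilon\varSigma_t^{-1},\qquad t\in\mathbb N,
\end{equation}
where $\epsilon=(\alpha^2-1)/2$ in case a) and $\epsilon=0$ in case b).
\end{theorem}

\subsection{Localization of a chain of matrix inequalities}\label{sec:loc}

A symmetric block matrix $\left[\begin{smallmatrix}M_1&L'\\L&M_2\end{smallmatrix}\right]$ is positive semidefinite if and only if $M_2\succeq0$, the range of $L$ lies in that of $M_2$, and $M_1\succeq L'M_2^\dagger L$~\cite{Alb}. Applying this to each diagonal block in turn gives two facts.
\begin{enumerate}
\item[(i)] If $\M_t^a(Y,Y^+)\succeq0$, then $Y\preceq\F_t^a(Y^+)$ and $\M_t^a(\F_t^a(Y^+),Y^+)\succeq0$.
\item[(ii)] If $\M_t^1(Y,Y^+)\succeq0$, then $W^+:=E_t(H_t-Y)^\dagger E_t'-D_t$ satisfies $W^+\preceq Y^+$ and $\M_t^1(Y,W^+)\succeq0$.
\end{enumerate}
Semidefiniteness is preserved when $Y$ decreases or $Y^+$ increases. It also passes from $\M^1_t$ to $\M_t^c=c\M_t^1+(1-c)\M_t^0$.

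\begin{IEEEproof}[Proof of Theorem~\ref{thm:loc}]
If $W_t\preceq Y_t$, then $\M_t^1(W_t,Y_{t+1})\succeq0$. Since $W_1=0\preceq Y_1$, induction with (ii) gives
\[
W_t\preceq Y_t,\qquad\M_t^1(W_t,W_{t+1})\succeq0,\qquad t\in\mathbb N.
\]
Interpolate between the two solutions of the chain by setting
\[
V_t^k:=\sin^2(k\phi)\,Y_t+\cos^2(k\phi)\,W_t,\qquad 0\le k\le N.
\]
For $k<N$, multiply $\M_t^1(Y_t,Y_{t+1})$ on both sides by $\mathrm{diag}(\sin((k+1)\phi)I,\sin(k\phi)I)$. Multiply $\M_t^1(W_t,W_{t+1})$ on both sides by $\mathrm{diag}(\cos((k+1)\phi)I,\cos(k\phi)I)$. In the sum of the two products, the off-diagonal weights add up to $\cos\phi$, so
\begin{equation}\label{eq:rot}
\M_t^c(V_t^{k+1},V_{t+1}^k)\succeq0.
\end{equation}

Let $U_t^0:=W_t$ and $U_t^{k+1}:=\F_t^c(U_{t+1}^k)$, so that $U_t^N=U_t$. The claim is that, for $0\le k\le N$ and all $t$,
\begin{equation}\label{eq:ind}
\M_t^c(U_t^k,U_{t+1}^k)\succeq0,\qquad V_t^k\preceq U_t^k.
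\end{equation}
This holds for $k=0$. Suppose it holds for some $k<N$. By (i), $U_t^k\preceq U_t^{k+1}$ and $\M_t^c(U_t^{k+1},U_{t+1}^k)\succeq0$ for all $t$. Increasing the second argument to $U_{t+1}^{k+1}$ gives the first inequality for $k+1$. Increasing the second argument of \eqref{eq:rot} to $U_{t+1}^k$ and applying (i) gives the second.

For $k=N$, \eqref{eq:ind} gives $Y_t\preceq U_t\preceq H_t$. Hence $\M_t^1(Y_t,U_{t+1})\succeq0$. By (i), the matrix $F:=\F_t^1(U_{t+1})$ satisfies $Y_t\preceq F$ and $\M_t^1(F,U_{t+1})\succeq0$. Finally, \eqref{eq:ind} and (i) give
\[
U_t\preceq\F_t^c(U_{t+1})=F+\sin^2\!\phi\,(H_t-F)\preceq F+\sin^2\!\phi\,(H_t-Y_t),
\]
and \eqref{eq:loc} follows.
\end{IEEEproof}

\subsection{A change of variables}\label{sec:coord}

In case b), Theorem~\ref{thm:loc} will be applied to $P_t^{-1}$. In case a), $P_t$ may be singular, and $P_t\star\varSigma_t$ is used instead. Note that $\varSigma_t\succeq I$. The identity
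\begin{equation}\label{eq:iso}
\varSigma_t^{-1}-P\star\varSigma_t=\varSigma_t^{-1}(P+\varSigma_t^{-1})^{-1}\varSigma_t^{-1}
\end{equation}
shows that $P\mapsto P\star\varSigma_t$ is an order isomorphism from $\{P\succeq0\}$ onto $\{0\preceq S\prec\varSigma_t^{-1}\}$. Its inverse is $S\mapsto S\star(-\varSigma_t)$.

\begin{lemma}\label{lem:coord}
If $0\preceq P\prec a^2I$, then
\[
\big(\Ric_{a,t}(P)\star\varSigma_t\big)[\xi]=\varOmega_t[\xi]+\max_e\Big((P\star\varSigma_{t+1})[\varPsi_t\xi+e]-\frac{|e|^2}{1+a^{-2}}\Big).
\]
\end{lemma}

\begin{IEEEproof}
Let $\tilde P:=P\star(G_t-a^{-2}I)\succeq0$. By \eqref{eq:min}, the left side is the minimum over $x$ of $\tilde P[A_tx]+Q_t[x]+\varSigma_t^{-1}[x-\xi]$. Completion of squares gives
\begin{equation}\label{eq:square}
Q_t[x]+\varSigma_t^{-1}[x-\xi]=\varOmega_t[\xi]+\varGamma_t^{-1}[x-\varGamma_t\varSigma_t^{-1}\xi].
\end{equation}
By \eqref{eq:min} again, the minimum is $\varOmega_t[\xi]+(\tilde P\star A_t\varGamma_tA_t')[\varPsi_t\xi]$. From \eqref{eq:Sigma},
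\[
\tilde P\star A_t\varGamma_tA_t'=(P\star\varSigma_{t+1})\star\big(-(1+a^{-2})I\big).
\]
Since $P\star\varSigma_{t+1}\preceq P\star I\prec(1+a^{-2})^{-1}I$, \eqref{eq:max} applies.
\end{IEEEproof}

\begin{lemma}\label{lem:Sigma}
For $t\in\mathbb N$,
\begin{equation}\label{eq:supply}
\varSigma_t^{-1}[x]=\min\Big\{\sum_{s<t}\big(|z_s|^2+|w_s|^2\big):\ x_t=x\Big\},
\end{equation}
where the minimum is over the inputs $u,w$ of \eqref{eq:sys}. For all $x,u,e,\xi$,
\begin{align}
Z_{t+1}[A_tx+B_tu+e]&\le\varGamma_t^{-1}[x]+R_t[u]+2|e|^2,\label{eq:Z1}\\
Z_{t+1}[\varPsi_t\xi+e]+\varOmega_t[\xi]&\le\varSigma_t^{-1}[\xi]+2|e|^2.\label{eq:Z2}
\end{align}
Under Assumption~\ref{as:det},
\begin{equation}\label{eq:bounds}
\varSigma_t\preceq\kappa I,\qquad\varPsi_t'\varPsi_t\preceq(\kappa-1)\varSigma_t^{-1},\qquad Z_t-\varSigma_t^{-1}\succeq\frac{\varSigma_t^{-1}}{2\kappa-1}.
\end{equation}
\end{lemma}

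\begin{IEEEproof}
Apply \eqref{eq:ls} with $L=[A_t\ B_t\ I]$. This gives \eqref{eq:Z1}, and also the induction step for \eqref{eq:supply}. The case $t=1$ of \eqref{eq:supply} uses $L=[B_0\ I]$.

Let $\hat x:=\varGamma_t\varSigma_t^{-1}\xi$. Then $A_t\hat x=\varPsi_t\xi$, and \eqref{eq:square} at $x=0$ gives $\varGamma_t^{-1}[\hat x]=\varSigma_t^{-1}[\xi]-\varOmega_t[\xi]$. So \eqref{eq:Z2} follows from \eqref{eq:Z1} with $u=0$.

By \eqref{eq:supply}, Assumption~\ref{as:det} says exactly that $\varSigma_t\preceq\kappa I$ for all $t$. Then $A_t\varGamma_tA_t'\preceq(\kappa-1)I$, and so $|\varPsi_t\xi|^2\le(\kappa-1)\varGamma_t^{-1}[\hat x]\le(\kappa-1)\varSigma_t^{-1}[\xi]$. The last bound follows from $Z_t-\varSigma_t^{-1}=(2\varSigma_t^2-\varSigma_t)^{-1}$.
\end{IEEEproof}

\subsection{A finite-preview solution of the Riccati inequality}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cert}]
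\emph{Case b).} For $Y\succ I$, one has $D_t+Y\succ0$, and the Woodbury formula gives
\begin{equation}\label{eq:wood}
\F_t^1(Y)=\big(Q_t+A_t'(Y-I+G_t)^{-1}A_t\big)^{-1}.
\end{equation}
Thus $Y_t:=P_t^{-1}\succ I$ satisfies $Y_t=\F_t^1(Y_{t+1})$, and Theorem~\ref{thm:loc} applies. Here $0\preceq H_t-Y_t\preceq(q^{-1}-1)I$ and $\alpha^{-2}=1-\eta$. Since $U_t\succeq P_t^{-1}\succ I$, it follows that $U_t-\eta I\succeq\alpha^{-2}P_t^{-1}$. Hence $0\prec X_t\preceq\alpha^2P_t\prec\alpha^2I$. Also $X_{t+1}^{-1}-\alpha^{-2}I=U_{t+1}-I$, so \eqref{eq:wood}, \eqref{eq:loc}, and (i) give
\[
\Ric_{\alpha,t}(X_{t+1})^{-1}=\F_t^1(U_{t+1})\succeq U_t-\eta I=X_t^{-1}.
\]

\emph{Case a).} Here $\theta<1/3$ and $\alpha^2=(1+3\theta)/(1-3\theta)$. Let $T_t:=P_t\star\varSigma_t\prec\frac12I$ and $Y_t:=\frac12I-T_t$. At the vector $(\xi,\varPsi_t\xi+e)$, the quadratic form of $\M_t^1(Y_t,Y_{t+1})$ equals
\[
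T_t[\xi]+\tfrac12|e|^2-\varOmega_t[\xi]-T_{t+1}[\varPsi_t\xi+e].
\]
This is non-negative by Lemma~\ref{lem:coord} with $a=1$, so Theorem~\ref{thm:loc} applies. By \eqref{eq:iso} and \eqref{eq:bounds},
\[
H_t-Y_t=\tfrac12\varPsi_t'\varPsi_t-\varOmega_t+T_t\preceq\tfrac{\kappa+1}{2}\varSigma_t^{-1}.
\]
Put $\hat T_t:=\frac12I-U_t$. Then $Y_t\preceq U_t\preceq H_t$ gives $-\frac\kappa2I\preceq\hat T_t\preceq T_t$, and \eqref{eq:loc} gives
\begin{equation}\label{eq:That}
\hat T_{t+1}[\varPsi_t\xi+e]+\varOmega_t[\xi]\le\hat T_t[\xi]+\tfrac{\kappa+1}{2}\sin^2\!\phi\,\varSigma_t^{-1}[\xi]+\tfrac12|e|^2.
\end{equation}
Since $(\kappa+1)(2\kappa-1)/2\le9\kappa^2/8$ and $\theta=4\kappa^2\phi^2/3$, one has $\frac{\kappa+1}{2}\sin^2\phi\le\theta/(2\kappa-1)$. Add $1-\theta$ times \eqref{eq:That} to $\theta$ times \eqref{eq:Z2}, and use the last bound in \eqref{eq:bounds}. Because $(1-\theta)/2+2\theta=(1+\alpha^{-2})^{-1}$, the result is
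\begin{equation}\label{eq:S}
S_{t+1}[\varPsi_t\xi+e]+\varOmega_t[\xi]\le S_t[\xi]+\frac{|e|^2}{1+\alpha^{-2}}.
\end{equation}

To see that $S_t\succeq0$, take any $\xi_t$ and let $\xi_{s+1}=\varPsi_s\xi_s$ for $s\ge t$. By \eqref{eq:Z2} and \eqref{eq:bounds}, $Z_{s+1}[\xi_{s+1}]\le(1-\frac1{2\kappa})Z_s[\xi_s]$ and $Z_s\succeq\kappa^{-1}I$, so $\xi_s\to0$. Then \eqref{eq:S} gives $S_t[\xi_t]\ge S_s[\xi_s]\ge-\frac\kappa2|\xi_s|^2\to0$.

Next, $\varSigma_t\succeq I$, $P_t\preceq I$, and \eqref{eq:iso} give
\[
Z_t-\varSigma_t^{-1}=(2\varSigma_t^2-\varSigma_t)^{-1}\preceq2(\varSigma_t^2+\varSigma_t)^{-1}\preceq2(\varSigma_t^{-1}-T_t).
\]
Together with $\hat T_t\preceq T_t$, this yields
\[
\varSigma_t^{-1}-S_t\succeq(1-3\theta)(\varSigma_t^{-1}-T_t)\succ0.
\]
So $X_t\succeq0$ is well defined and $S_t=X_t\star\varSigma_t$. By \eqref{eq:iso}, $X_t+\varSigma_t^{-1}\preceq(P_t+\varSigma_t^{-1})/(1-3\theta)$. This is the upper bound in \eqref{eq:cert}, since $1/(1-3\theta)=1+\epsilon=\alpha^2-\epsilon$. It implies $X_t\prec\alpha^2I$.

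Finally, \eqref{eq:S} and Lemma~\ref{lem:coord} with $a=\alpha$ give $\Ric_{\alpha,t}(X_{t+1})\star\varSigma_t\preceq X_t\star\varSigma_t$. By the order isomorphism, this is the lower bound in \eqref{eq:cert}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $(P_t)$ from Theorem~\ref{thm:std}, and apply Theorem~\ref{thm:cert}.

\emph{State feedback.} The gain bound follows from part 2) of Theorem~\ref{thm:std}. When $w=0$, \eqref{eq:game} gives $X_{t+1}[x_{t+1}]\le X_t[x_t]-|z_t|^2$. In case b), $qI\preceq X_t\prec\alpha^2I$, and $X_t[x_t]$ decreases by at least $q|x_t|^2$ at each step. In case a), $\kappa^{-1}I\preceq X_t+Z_t\preceq(\alpha^2+2)I$. By \eqref{eq:Z1} and \eqref{eq:bounds}, $(X_t+Z_t)[x_t]$ decreases by at least $|x_t|^2/(2\kappa^2)$ at each step. Uniform exponential stability follows in both cases.

\emph{Output feedback.} Let $u=0$ and $(w_0,\ldots,w_{t-1})\ne0$. Since $1+\epsilon\le\alpha^2-\epsilon$, it follows from \eqref{eq:cert}, \eqref{eq:supply}, and \eqref{eq:couple} that
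\[
X_t[x_t]+\sum_{s<t}|z_s|^2\le(\alpha^2-\epsilon)\Big(P_t[x_t]+\sum_{s<t}|z_s|^2\Big)+\epsilon\sum_{s<t}|w_s|^2<\alpha^2\sum_{s<t}\big(|w_s|^2+|C_sx_s|^2\big).
\]
Thus the quadratic part of $\varTheta_t$ in $\omega$ is negative definite for every $t\in\mathbb N$.

It remains to show by induction that $\varTheta_t\le0$ for all $\omega$, starting from $\varTheta_0:=0$ and $X_0:=0$. Let $f(\omega,u_t):=\max_{\omega_t}\varTheta_{t+1}$, where $\omega=(\omega_0,\ldots,\omega_{t-1})$. This quadratic function is strictly concave in $\omega$ by the above. It is strictly convex in $u_t$ by \eqref{eq:max} and $R_t\succ0$. So it has a unique saddle point, which depends linearly on the measurements and past controls. Hence \eqref{eq:of} is well defined and linear. With that control, \eqref{eq:game} and \eqref{eq:cert} give
\[
\max\varTheta_{t+1}=\max_\omega\min_{u_t}f=\max_\omega\Big(\varTheta_t(\omega)+\big(\Ric_{\alpha,t}(X_{t+1})-X_t\big)[x_t^\omega]-\alpha^2|y_t-C_tx_t^\omega|^2\Big)\le0.
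\]
At the true disturbance, $\varTheta_t\le0$ and $X_t\succeq0$ give $\sum_{s<t}|z_s|^2\le\alpha^2\sum_{s<t}(|w_s|^2+|\nu_s|^2)$ for every $t$. \hfill$\blacksquare$

\section{Extremal examples}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The example consists of $2^n$ models, indexed by $h\in\{\pm1\}^n$, that differ in a single control weight. The disturbance switches on one coordinate at a time, with signs $h_1,\ldots,h_n$. The weight that reveals $h$ enters the preview window just too late for the controller to anticipate any of these signs.

Take $\gamma=1$, and put $\sigma:=q^{-1}-1$. Fix $n\ge2$ and $\delta\in(2\arctan n^{-1/2},\pi/2)$. Then $\chi:=\cot(\delta/2)\in(1,\sqrt n)$, so there is $\rho\in(0,1)$ with $(1-\rho)n+\rho=\chi^2$. Note that
\begin{equation}\label{eq:trig}
\cot\delta+1/\chi=1/\sin\delta.
\end{equation}
Given $N$, define
\[
\tau:=N+n+1,\qquad\psi:=\frac{\pi/2-\delta}{\tau},\qquad s_t:=\sin(\delta+t\psi),\qquad\mu:=\frac{\sin\delta}{s_{n+1}^2}.
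\]
Let $b_t:=s_t/s_{t+1}$ for $t<\tau$, and $b_t:=1+\sqrt\psi$ for $t\ge\tau$. With $\be_1,\ldots,\be_n$ the standard basis and $\be_0=\be_{n+1}:=0$, put
\[
\varDelta_t:=\begin{cases}
2\mu\,\be_{t+1}\be_{t+1}'-\mu\,\be_t\be_t',&0\le t\le n,\\
\chi\big((1-\rho)hh'+\rho I\big)^{-1},&t=\tau-1,\\
0,&\text{otherwise}.
\end{cases}
\]
The model with index $h$ is
\begin{equation}\label{eq:model}
A_t=(1-q)b_tI,\qquad B_t=I,\qquad Q_t=qI,\qquad R_t^{-1}=G_t=(1-q)b_t^2I+\sigma\psi\varDelta_t.
\end{equation}
As $N\to\infty$, both $A_t$ and $G_t$ converge to $(1-q)I$, uniformly in $t$ and $h$. In particular, $R_t\succ0$ for large $N$. Expanding the squares shows that
\begin{equation}\label{eq:j}
j_t(v,v^+):=q^{-1}|v-A_t'v^+|^2+G_t[v^+]-|v|^2=\sigma\big(|v-b_tv^+|^2+\psi\varDelta_t[v^+]\big).
\end{equation}

\begin{lemma}\label{lem:feas}
For large $N$, every model \eqref{eq:model} has $\gamma_\star\le1$.
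\end{lemma}

\begin{IEEEproof}
The main step is to show that
\begin{equation}\label{eq:pos}
\sigma^{-1}\sum_{r=t}^{\tau-1}j_r(v_r,v_{r+1})\ge0\qquad\text{for }1\le t<\tau\text{ and all }v_t,\ldots,v_\tau.
\end{equation}
Consider coordinate $i$, and write $p_r:=\be_i'v_r$. Its only negative contribution to \eqref{eq:pos} is $-\mu\psi p_{i+1}^2$, which is present when $i\ge t$.

If $i>t$, then $2\mu\psi p_i^2$ is also present. For large $N$,
\[
2\mu\psi p_i^2+(p_i-b_ip_{i+1})^2\ge\frac{2\mu\psi\,b_i^2}{1+2\mu\psi}\,p_{i+1}^2\ge\mu\psi p_{i+1}^2.
\]
If $i=t$, use $s_\tau=1$ to write
\[
\frac{p_{i+1}}{s_{i+1}}=p_\tau+\sum_{r=i+1}^{\tau-1}\frac{p_r-b_rp_{r+1}}{s_r}.
\]
Since $\psi\sum_{r=1}^{\tau}s_r^{-2}\le\int_\delta^{\pi/2}\csc^2\vartheta\,d\vartheta=\cot\delta$, the Cauchy--Schwarz inequality and \eqref{eq:trig} give
\[
\mu\psi p_{i+1}^2\le\psi\sin\delta\,\frac{p_{i+1}^2}{s_{i+1}^2}\le\psi\chi p_\tau^2+\sum_{r=i+1}^{\tau-1}(p_r-b_rp_{r+1})^2.
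\]
Moreover, $\chi p_\tau^2\le\varDelta_{\tau-1}[v_\tau]$, because $\varDelta_{\tau-1}^{-1}[\be_i]=1/\chi$. At most one coordinate has $i=t$, so the term in $\varDelta_{\tau-1}$ is used at most once. This proves \eqref{eq:pos}.

For $1\le t<\tau$, define $V_t\succeq0$ by letting $V_t[v_t]$ be the minimum of $\sum_{r=t}^{\tau-1}j_r$ over $v_{t+1},\ldots,v_\tau$. Put $V_t:=0$ for $t\ge\tau$. Then $V_t[v]=\min_{v^+}(j_t(v,v^+)+V_{t+1}[v^+])$ for all $t\in\mathbb N$. By \eqref{eq:ls} and \eqref{eq:j}, the matrices $P_t:=(I+V_t)^{-1}\preceq I$ satisfy
\[
P_t=Q_t+A_t'(V_{t+1}+G_t)^{-1}A_t\succeq\Ric_{a,t}(P_{t+1})\quad\text{for every }a>1.
\]
Part 2) of Theorem~\ref{thm:std} completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:adv}
If a scheme with preview $N$ has gain at most $\alpha\in(0,\infty)$ on all the models \eqref{eq:model}, then $1-\alpha^{-2}\ge(1+o(1))\sigma\psi^2$ as $N\to\infty$. The $o(1)$ term does not depend on the scheme.
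\end{lemma}

\begin{IEEEproof}
Let $v_t:=\sum_{i=1}^{\min(t,n)}h_i\be_i$ for $0\le t\le\tau$, and $v_{t+1}:=v_t/b_t$ for $t\ge\tau$. Apply the disturbance $w_t=\alpha^{-2}v_{t+1}$ to model $h$. Then $w\in\ell_2$, so $z$ and $x$ are in $\ell_2$. Let $\mathbb E$ denote the average over $h$.

For $t<n$, the scheme has seen the model only up to time $t+N\le\tau-2$. Hence $A_tx_t+u_t$ is a function of $h_1,\ldots,h_t$ alone. Put $\bar v_{t+1}:=v_t$ for $t<n$, and $\bar v_{t+1}:=v_{t+1}$ otherwise. Then, for every $t$,
\begin{equation}\label{eq:mart}
\mathbb E\,\bar v_{t+1}'(A_tx_t+u_t)=\mathbb E\,v_{t+1}'(x_{t+1}-w_t).
\end{equation}
Completion of squares in $x_t$ and $u_t$ gives
\[
|z_t|^2\ge2x_t'(v_t-A_t'\bar v_{t+1})-2u_t'\bar v_{t+1}-j_t(v_t,\bar v_{t+1})-|v_t|^2.
\]
Average this and sum over $t$. By \eqref{eq:mart}, the terms in $x$ telescope, leaving
\begin{equation}\label{eq:dual}
0\ge\mathbb E\big(\|z\|^2-\alpha^2\|w\|^2\big)\ge-(1-\alpha^{-2})\|v\|^2-\sum_{t\ge0}j_t(v_t,\bar v_{t+1}).
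\end{equation}
The right side does not depend on $h$, as the following evaluation shows.

The times $t>\tau$ contribute $O(\psi^{-1/2})$ to $\|v\|^2$, so $\psi\|v\|^2\to n(\pi/2-\delta)$. The terms $j_t$ with $t\ge\tau$ vanish. For $t<\tau$, one has $\bar v_{t+1}=v_t$ and $1-b_t=\psi\cot(\delta+t\psi)+O(\psi^2)$. Also, $\varDelta_0[v_0]=0$, $\varDelta_t[v_t]=-\mu$ for $1\le t\le n$, and $\varDelta_{\tau-1}[h]=n/\chi$. Therefore
\[
\frac1{n\sigma\psi}\sum_{t\ge0}j_t(v_t,\bar v_{t+1})\ \to\ \int_\delta^{\pi/2}\cot^2\vartheta\,d\vartheta-\frac1{\sin\delta}+\frac1\chi=-\Big(\frac\pi2-\delta\Big),
\]
by \eqref{eq:trig}. Substituting both limits in \eqref{eq:dual} proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sharp}]
Since $\alpha-1\ge(1-\alpha^{-2})/2$ for $\alpha>0$, Lemmas~\ref{lem:feas} and~\ref{lem:adv} give
\[
\liminf_{N\to\infty}N^2(\gamma_{N,n}-1)\ge\tfrac12\sigma(\pi/2-\delta)^2.
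\]
As $\delta\downarrow2\arctan n^{-1/2}$, one has $\cos\delta\to(n-1)/(n+1)$, and \eqref{eq:lower} follows. Letting $n\to\infty$ gives the lower bound in \eqref{eq:exact}.

For the upper bound, apply Theorem~\ref{thm:main}~b) at levels decreasing to $1$. For large $N$ this gives $\gamma_N^{-2}\ge1-\sigma\sin^2(\pi/(2N))$, as required.
\end{IEEEproof}

\begin{remark}
The dependence on $\kappa$ in Theorem~\ref{thm:main}~a) is also optimal up to an absolute factor. Given $\kappa\ge3$, take $q=2/(\kappa^2-2\kappa)$. For large $N$, the models \eqref{eq:model} have $A_tA_t'\preceq I$ and $G_t\preceq I$. Since $\kappa/(1+q\kappa)+2=\kappa$, induction in \eqref{eq:Sigma} gives $\varSigma_t\preceq\kappa I$. Under Assumption~\ref{as:det}, the best dimension-free coefficient of $N^{-2}$ in the relative loss thus lies between $\pi^2(\kappa^2-2\kappa-2)/16$ and $\pi^2\kappa^2$.
\end{remark}

\begin{remark}
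The constant in Theorem~\ref{thm:main}~b) is sharp for output feedback too. Add the measurement $y_t=mx_t+\nu_t$ to \eqref{eq:model}. The feedback from Lemma~\ref{lem:feas} is bounded and exponentially stabilizing, so driving it with $y_t/m$ changes its gain by $O(1/m)$. For any $a>1$, the output feedback optimum is therefore below $a$ when $m$ is large. With $\nu=0$, every output feedback scheme is a state feedback scheme, so Lemma~\ref{lem:adv} still applies.
\end{remark}

\subsection{Failure without detectability}\label{sec:undet}

Let $n=2$, $A_t=2I$, $B_t=\be_1$, and $R_t=1$. Given $\tau>N$ and $g=\be_1\pm\be_2$, let $Q_t=0$ for $t<\tau$ and $Q_t=gg'$ for $t\ge\tau$. The policy $u_t=-2g'x_t$ gives $g'x_{t+1}=g'w_t$, so $\gamma_\star\le\sqrt{10}$ for every $\tau$ and either sign.

Now use any scheme with preview $N$, and apply $w_0=\be_2$ followed by zeros. At $t=\tau-N$ the state is the same for both signs, and its second coordinate is $2^{t-1}$. For one of the signs,
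\[
2^{t-1}\le|g'x_t|=\Big|2^{-N}g'x_\tau-\sum_{r=t}^{\tau-1}2^{t-1-r}u_r\Big|\le\|z\|.
\]
Since $\tau$ is arbitrary, no finite-preview scheme has bounded gain on these models, although their data and optimal gains are uniformly bounded.

\section{Conclusion}\label{sec:conc}

Under uniform detectability, every gain above the infinite-preview optimum can be achieved with finite preview, by state or output feedback. The worst-case cost of limiting the preview to $N$ steps is of order $N^{-2}$. For uniformly positive definite state weights, its exact dimension-free coefficient is given by \eqref{eq:exact}.

Three finer quantities are not determined here: the value of $\gamma_N$ for each finite $N$, the exact coefficient in a fixed state dimension, and the best absolute constant in Theorem~\ref{thm:main}~a).

\appendix[Proof of Theorem~\ref{thm:std}]

1) Take a policy with gain $\gamma_0<\gamma$. Zero disturbances give $z=0$, and hence $u=0$. So the policy returns $u_t=0$ whenever its measurements up to time $t$ all vanish.

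Fix $\tau\in\mathbb N$, and set $P_\tau^\tau:=0$ and $P_t^\tau:=\Ric_{\gamma,t}(P_{t+1}^\tau)$ for $1\le t<\tau$. Suppose that $0\preceq P_s^\tau\preceq\gamma_0^2I$ for $t<s\le\tau$, so that $P_t^\tau\succeq0$ is defined. Given any disturbances before time $t$, continue with $\nu_s=0$, with the maximizing $w_s$ in \eqref{eq:game} for $t\le s<\tau$, and with $w_s=0$ afterwards. Whatever the controls are,
\[
\sum_{s=t}^{\tau-1}\big(|z_s|^2-\gamma^2|w_s|^2\big)\ge P_t^\tau[x_t].
\]
The gain bound therefore gives
\begin{equation}\label{eq:nec}
P_t^\tau[x_t]+\sum_{s<t}|z_s|^2\le\gamma_0^2\sum_{s<t}\big(|w_s|^2+|\nu_s|^2\big).
\end{equation}
If $w_{t-1}$ is the only non-zero disturbance before time $t$, then $x_t=w_{t-1}$. So $P_t^\tau\preceq\gamma_0^2I$, and the backward induction continues.

By \eqref{eq:game}, $\Ric_{\gamma,t}$ is monotone. Hence $P_t^\tau$ increases with $\tau$ to a limit $P_t$ that satisfies \eqref{eq:P} and \eqref{eq:nec}. For output feedback, choose $\nu_s=-C_sx_s$ for $s<t$. Then $u_s=0$ for $s<t$, and \eqref{eq:nec} gives \eqref{eq:couple}.

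2) Under \eqref{eq:sf}, it follows from \eqref{eq:game} that $|z_t|^2-\alpha^2|w_t|^2+X_{t+1}[x_{t+1}]\le\Ric_{\alpha,t}(X_{t+1})[x_t]$. The right side is zero for $t=0$, and at most $X_t[x_t]$ for $t\in\mathbb N$. Summing over $t$ proves the claim. \hfill$\blacksquare$

\end{document}
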